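\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mO}{\mathcal{O}}
\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{re}[thm]{Remark}
\newtheorem*{ex}{Example}

\begin{document}
\title[Simply laced Lie algebras from extremal elements]
{A short construction of simply laced Lie algebras from extremal elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Draisma and in 't panhuis attached to a finite graph a variety $X$ of Lie
algebras with extremal generators. For a simply laced affine Dynkin
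diagram they showed that $X$ is an affine space whose general point gives
the Chevalley algebra. We give a short, self-contained proof over any field
of characteristic other than $2$. One lemma on weights bounds both the
dimension of the Lie algebras and the number of generators of the
coordinate ring of $X$, and one explicit point of $X$ shows that these
generators are algebraically independent. The isomorphism with the
Chevalley algebra is obtained over an extension of degree at most two, and
we show that such an extension can be necessary.
\end{abstract}

\maketitle

\section{Introduction and main results} \label{sec:Introduction}

Let $K$ be a field whose characteristic is not $2$. An element $x$ of a Lie
algebra over $K$ is called {\em extremal} when $\ad(x)^2$ takes its values
in $Kx$, and a {\em sandwich} when $\ad(x)^2=0$. Long root vectors of
Chevalley algebras are the standard examples of extremal elements.
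Zel'manov and Kostrikin \cite{ZK} proved that finitely many sandwiches
generate a finite-dimensional algebra, and Cohen, Steinbach, Ushirobira and
Wales \cite{CSUW} extended this to extremal elements. Families of such
algebras with prescribed commuting pairs of generators were then studied
in \cite{DP,PPR,Roo}. Our purpose is to give a simpler proof of the main
results of Draisma and in 't panhuis \cite{DP}, whose notation we adopt.

Let $\Gamma$ be a finite connected simple graph with vertex set $\Pi$, edge
set $\Sigma$ and adjacency relation $\sim$. Let $\mF$ be the Lie algebra
with generators $\Pi$ and relations $[x,y]=0$ for $x\not\sim y$. We
abbreviate $[x_d,[\ldots,[x_2,x_1]\ldots]]$ to $x_d\cdots x_1$, and call
this a {\em monomial} if all $x_i$ are in $\Pi$. The algebra $\mF$ is graded
by {\em degree}, and more finely by {\em weight} in $\ZZ^\Pi$, the weight of
$x\in\Pi$ being the basis vector $\alpha_x$. A tuple $f=(f_x)_{x\in\Pi}$ of
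linear forms on $\mF$ determines the ideal $\mI(f)$ generated by all
\[ xxu-f_x(u)x \qquad (x\in\Pi,\ u\in\mF), \]
and the quotient $\mL(f):=\mF/\mI(f)$. The {\em sandwich algebra} $\mL(0)$
inherits both gradings. The object of study is
\[ X:=\{f\in(\mF^*)^\Pi \mid \dim\mL(f)=\dim\mL(0)\}. \]
The torus $T:=(K^*)^\Pi$ acts on $\mF$ by rescaling the generators. An
element $\tau\in T$ maps $\mI(f)$ onto $\mI(\tau f)$, where
$(\tau f)_x(u):=\tau_x^{-1}f_x(\tau^{-1}u)$, so $T$ acts on $X$.

The first result, \cite[Theorem 1]{DP}, makes $X$ into a variety.

\begin{thm} \label{thm:Variety}
Let $V\subseteq\mF$ be a finite-dimensional subspace, graded by degree, with
$V+\mI(0)=\mF$. Restriction to $V$ identifies $X$ with the set of
$K$-points of a closed subvariety of $(V^*)^\Pi$, and the resulting
$K$-variety does not depend on $V$.
\end{thm}

Such a $V$ exists for every graph by \cite{ZK}. For the graphs in the main
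theorem we shall see this directly. That theorem is
\cite[Theorems 2 and 22]{DP}, with the field of definition made precise.

\begin{thm} \label{thm:Main}
Let $\Gamma$ be one of the affine Dynkin diagrams $A_n^{(1)}$ $(n\geq2)$,
$D_n^{(1)}$ $(n\geq4)$, $E_6^{(1)}$, $E_7^{(1)}$, $E_8^{(1)}$. Let $x_0$ be
its vertex $0$, let $\delta\in\NN^\Pi$ be the primitive null vector of its
Cartan matrix, and let $\fg$ be the Chevalley algebra over $K$ with Dynkin
diagram $\Gamma\setminus\{x_0\}$.
\begin{enumerate}
\item There is a monomial $m$ of weight $\delta-\alpha_{x_0}$ such that
\[ p:X\rightarrow K^\Sigma\times K,\qquad
f\mapsto\bigl((f_x(y))_{\{x,y\}\in\Sigma},\,f_{x_0}(m)\bigr) \]
is an isomorphism of $K$-varieties. The torus $T$ acts on these coordinates
through the characters $-\alpha_x-\alpha_y$ and $-\delta$.
\item There is a non-zero polynomial $r$ over $K$ such that, for every
$f\in X$ with $r(p(f))\neq0$, we have $\mL(f)\otimes K'\cong\fg\otimes K'$
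for some field extension $K'/K$ of degree at most $2$.
\end{enumerate}
\end{thm}

\begin{re}
In \cite{DP} the second part is stated with $K'=K$. For algebraically closed
$K$ the two statements coincide. Over an arbitrary field one can still take
$K'=K$ for some diagrams (Proposition \ref{prop:Split}), but not for all, as
the following example shows.
\end{re}

\begin{ex}
Let $K=\RR$ and let $\Gamma$ be the triangle on $x,y,z$. Then $X$ has
coordinates $f_x(y),f_y(z),f_z(x)$ and $c=f_z([x,y])$. Suppose that
$\mL(f)\cong\mathfrak{sl}_3(\RR)$. The generators satisfy $\ad^3=0$, so they
are nilpotent matrices of rank one, and hence $f_x(u)=-2\tr(xu)$, and
likewise for $y$ and $z$. Put $P=\tr(zxy)$ and $Q=\tr(zyx)$, where for once
juxtaposition is the matrix product. Then $c=-2(P-Q)$ and
$PQ=\tr(xy)\tr(yz)\tr(zx)$, so that
\[ c^2-2f_x(y)f_y(z)f_z(x)=4(P+Q)^2\geq0. \]
But the left-hand side takes negative values on every non-empty Zariski
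open subset of $\RR^4$.
\end{ex}

As in \cite{DP}, we bound $\dim\mL(0)$, reduce the number of parameters, and
realise general parameter values inside $\fg$. Each of these steps becomes
shorter. In Section \ref{sec:Variety} we define the coordinate ring of $X$
and read off Theorem \ref{thm:Variety}. In Section \ref{sec:Sandwich} a
single induction replaces the combinatorics of words in \cite{DP}, and the
positivity of the Cartan form replaces the comparison with a Kac--Moody
algebra. In Section \ref{sec:Parameter} the same lemma yields $|\Sigma|+1$
generators of the coordinate ring. We prove them independent by writing
down one point of $X$ over a field of rational functions, with one formula
for trees and one for cycles. This replaces the three-case analysis of torus
orbits and the tangent space computation in \cite{DP}. The only outside
input is the standard description of affine Cartan matrices and Chevalley
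bases, recalled in Subsections \ref{ssec:Affine} and \ref{ssec:Chevalley}.
Section \ref{sec:Notes} contains a complement on the field extension and the
sources of the ideas that we borrow.

\section{The coordinate ring of the parameter space} \label{sec:Variety}

For a field extension $K'/K$, let $X(K')$ be the set $X$ formed over $K'$.
The formation of $\mF$, $\mI(0)$ and $\mL(0)$ commutes with this extension.
Let $\mO$ be the $K$-algebra of functions on all the $X(K')$ together that
is generated by the functions
\[ \phi_x(u):f\mapsto f_x(u)\qquad(x\in\Pi,\ u\in\mF). \]
Thus an identity holds in $\mO$ exactly when it holds at every point of
every $X(K')$.

\begin{proof}[Proof of Theorem \ref{thm:Variety}]
We show that the $K$-algebra homomorphisms $\mO\rightarrow K'$ are exactly
the evaluations at points of $X(K')$, and that the $\phi_x(v)$ with $v\in V$
generate $\mO$. This proves the theorem, since $\mO$ is reduced and is
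defined without reference to $V$. After shrinking $V$ we may assume that
$\mF=V\oplus\mI(0)$.

The ideal $\mI(0)$ has a basis consisting of elements
$x_k\cdots x_1x_1w$, with $k\geq1$, $x_i\in\Pi$ and $w$ a monomial. Fix such
a basis and such expressions. For an arbitrary tuple $f$, define a linear
projection $\pi_f:\mF\rightarrow V$ by recursion on the degree, setting
\[ \pi_f(x_k\cdots x_1x_1w):=f_{x_1}(w)\,\pi_f(x_k\cdots x_1) \]
on this basis. By induction, $\pi_f(u)$ is polynomial in the values of $f$,
and $u\equiv\pi_f(u)$ modulo $\mI(f)$. Hence
\begin{equation} \label{eq:Bound}
V\rightarrow\mL(f)\text{ is surjective, with kernel }
V\cap\mI(f)=\pi_f(\mI(f)).
\end{equation}
So $f\in X$ if and only if $\pi_f$ kills the elements
$x_k\cdots x_1(xxw-f_x(w)x)$, $k\geq0$, which span $\mI(f)$. These are
polynomial equations over $K$, and the same equations define every $X(K')$.
This proves the first claim.

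As $\mI(0)$ has no elements of degree $1$, we have $\Pi\subseteq V$. For
$f\in X(K')$ each $x\in\Pi$ is therefore non-zero in $\mL(f)$, and the
relation $xxu=f_x(u)x$ shows that $f_x$ vanishes on $\mI(f)$. Consequently
\begin{equation} \label{eq:Product}
\phi_x(x_k\cdots x_1x_1w)=\phi_{x_1}(w)\,\phi_x(x_k\cdots x_1).
\end{equation}
Both arguments on the right have smaller degree than the one on the left,
so the second claim follows by induction on the degree.
\end{proof}

From now on $V$ is a complement of $\mI(0)$ with a basis $B$ of monomials.
For $f\in X(K')$ the set $B$ is a basis of $\mL(f)$. The structure constants
in this basis are the coordinates of the $\pi_f([b,b'])$, so they are the
values at $f$ of fixed elements of $\mO$.

\section{The sandwich algebra} \label{sec:Sandwich}

This section does not depend on the previous one. Write $L:=\mL(0)$, and let
$L_\mu$ be its component of weight $\mu$. The {\em Cartan form} on $\ZZ^\Pi$
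is the symmetric bilinear form for which $\la\alpha_x,\alpha_y\ra$ equals
$2$ if $x=y$, equals $-1$ if $x\sim y$, and equals $0$ otherwise.

Applying $\ad$ to the relation $xxy=f_x(y)x$ gives, in any $\mL(f)$,
\begin{equation} \label{eq:Operator}
\ad(x)^2\ad(y)-2\ad(x)\ad(y)\ad(x)+\ad(y)\ad(x)^2=f_x(y)\ad(x).
\end{equation}
In particular, $xyxw=0$ in $L$ for all $x,y\in\Pi$ and $w\in L$.

\subsection{A lemma on weights}

The following holds for every graph.

\begin{lm} \label{lm:Key}
Let $x\in\Pi$ and $\mu\in\ZZ^\Pi$.
\begin{enumerate}
\item[(i)] If $\la\alpha_x,\mu\ra\geq0$, then $[x,L_\mu]=0$.
\item[(ii)] If $\la\alpha_x,\mu\ra\geq1$ and $\mu\neq\alpha_x$, then
$L_\mu=[x,L_{\mu-\alpha_x}]$.
\end{enumerate}
\end{lm}

\begin{proof}
We prove both statements together, by induction on the degree. They are
clear in degree at most $1$. In higher degree $L_\mu$ is spanned by elements
$yv$, with $y\in\Pi$ and $v$ of weight $\nu=\mu-\alpha_y$. Assume
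$\la\alpha_x,\mu\ra\geq0$. We must show that $xyv=0$, and that $yv\in[x,L]$
if $\la\alpha_x,\mu\ra\geq1$. If $y=x$ or $\nu=\alpha_x$, then $yv\in[x,L]$,
and both claims hold because $\ad(x)^2=0$. Exclude these cases.

If $y\not\sim x$, then $\la\alpha_x,\nu\ra=\la\alpha_x,\mu\ra$ and $\ad(y)$
commutes with $\ad(x)$, so both claims pass from $v$ to $yv$.

If $y\sim x$, then $\la\alpha_x,\nu\ra\geq1$. By (ii) we have $v=xw$ with
$w$ of weight $\nu-\alpha_x$, and so $xyv=xyxw=0$. If moreover
$\la\alpha_x,\mu\ra\geq1$, then $\la\alpha_x,\nu-\alpha_x\ra\geq0$, and
$v=xw=0$ by (i).
\end{proof}

\subsection{Diagrams of affine type} \label{ssec:Affine}

In the rest of the paper $\Gamma$ is as in Theorem \ref{thm:Main}, so it is
a tree or a cycle. We use these standard facts \cite[Chapters 4--6]{Kac}.
The Cartan form is even and positive semi-definite, with radical
$\ZZ\delta$. All coefficients of $\delta$ are positive and the one at $x_0$
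is $1$; for a cycle they all equal $1$. The quotient $\ZZ^\Pi/\ZZ\delta$ is
the root lattice of $\fg$, and the set $\Phi$ of roots consists of its
vectors $\beta$ with $\la\beta,\beta\ra=2$. In this quotient the $\alpha_x$
with $x\neq x_0$ are the simple roots and $\alpha_{x_0}$ is the lowest root.
Thus $\dim\fg=|\Phi|+|\Pi|-1$. We order $\ZZ^\Pi$ coefficientwise.

\begin{prop} \label{prop:Sandwich}
If $L_\mu\neq0$ and $\mu\neq\delta$, then $0<\mu<\delta$,
$\la\mu,\mu\ra=2$ and $\dim L_\mu=1$. Moreover, $\dim L\leq\dim\fg$.
\end{prop}

\begin{proof}
The first statement is clear in degree $1$. In higher degree write
$\mu=\nu+\alpha_x$ with $[x,L_\nu]\neq0$. Lemma \ref{lm:Key}(i) gives
$\la\alpha_x,\nu\ra\leq-1$. So $\nu\neq\delta$, and by induction the
statement holds for $\nu$. As $\delta-\nu\geq0$ and
$\la\alpha_x,\delta-\nu\ra\geq1$, the coefficient of $\alpha_x$ in
$\delta-\nu$ is positive. Hence $0<\mu<\delta$, and therefore
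\[ 0<\la\mu,\mu\ra=4+2\la\alpha_x,\nu\ra\leq2. \]
This forces $\la\mu,\mu\ra=2$ and $\la\alpha_x,\mu\ra=1$. Now
$L_\mu=[x,L_\nu]$ by Lemma \ref{lm:Key}(ii), so $\dim L_\mu=1$.

Vectors strictly between $0$ and $\delta$ are distinct modulo $\ZZ\delta$,
so the weights other than $\delta$ contribute at most $|\Phi|$ to $\dim L$.
The space $L_\delta$ lies in the ideal generated by $x_0$, which is spanned
by the monomials ending in $x_0$. If such a monomial has weight $\delta$,
then it contains $x_0$ only once and so begins with another letter. Hence
$L_\delta=\sum_{x\neq x_0}[x,L_{\delta-\alpha_x}]$ has dimension at most
$|\Pi|-1$.
\end{proof}

\section{The parameters and the generic Lie algebra} \label{sec:Parameter}

\subsection{Points of $X$ from the Chevalley algebra} \label{ssec:Chevalley}

We recall what we need about $\fg$ from \cite[Chapter 4]{Carter}. It has a
basis consisting of root vectors $E_\beta$, $\beta\in\Phi$, and the elements
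$H_\beta=[E_\beta,E_{-\beta}]$ with $\beta$ simple. The $H_\beta$ commute,
and $[H_\beta,E_\gamma]=\la\beta,\gamma\ra E_\gamma$. The bracket
$[E_\beta,E_\gamma]$ is $\pm E_{\beta+\gamma}$ if $\la\beta,\gamma\ra=-1$,
and is zero if $\la\beta,\gamma\ra\geq0$. Let $\kappa$ be the invariant
symmetric form with
\[ \kappa(E_\beta,E_{-\beta})=-2,\qquad
\kappa(H_\beta,H_\gamma)=-2\la\beta,\gamma\ra, \]
all other pairs of basis vectors being orthogonal. The maps
$\exp(\lambda\ad E_\beta)$ are automorphisms that preserve $\kappa$. By a
{\em root element} we mean the image of a non-zero multiple of some
$E_\beta$ under a product of these maps. Every root element $G$ satisfies
$GGu=\kappa(G,u)G$ for all $u$, as one sees on the basis for $G=E_\beta$.

Call a tuple $G=(G_x)_{x\in\Pi}$ of root elements of $\fg\otimes K'$
{\em admissible} if $[G_x,G_y]=0$ whenever $x\not\sim y$. It defines a
homomorphism $u\mapsto u(G)$ on $\mF$, and linear forms
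\[ f^G_x(u):=\kappa(G_x,u(G)). \]
If $G$ generates $\fg\otimes K'$, then this algebra is a quotient of
$\mL(f^G)$. But $\dim\mL(f^G)\leq\dim L\leq\dim\fg$ by \eqref{eq:Bound} and
Proposition \ref{prop:Sandwich}. Hence
\begin{equation} \label{eq:Point}
f^G\in X(K')\quad\text{and}\quad\mL(f^G)\cong\fg\otimes K'
\quad\text{if $G$ is admissible and generates.}
\end{equation}

Write $E_x,F_x,H_x$ for $E_{\alpha_x},E_{-\alpha_x},H_{\alpha_x}$. The tuple
$E=(E_x)_{x\in\Pi}$ is admissible. It generates $\fg$, since every root is
reached from a simple root or from the lowest root by adding simple roots
one at a time within $\Phi$. So the $b(E)$ with $b\in B$ form a basis of
$\fg$, each member of which is homogeneous for the root grading. Let
$m\in B$ be the monomial for which $m(E)$ is a non-zero multiple of
$F_{x_0}$. Its weight is congruent to $-\alpha_{x_0}$ modulo $\ZZ\delta$. By
Proposition \ref{prop:Sandwich}, this weight equals $\delta-\alpha_{x_0}$
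and $m$ spans $L_{\delta-\alpha_{x_0}}$. Note that $x_0$ does not occur in
$m$.

\subsection{Generators of the coordinate ring}

\begin{lm} \label{lm:Exchange}
For $x,y\in\Pi$ and $v\in\mF$ we have
\[ \phi_x(y)=\phi_y(x)\quad\text{and}\quad\phi_x(yv)=-\phi_y(xv). \]
All four terms vanish if $x\not\sim y$, which includes the case $x=y$.
\end{lm}

\begin{proof}
We compute in $\mL(f)$ for $f\in X(K')$, where $x$ and $y$ are non-zero. If
$[x,y]=0$, then $xxy=0$ and $xxyv=yxxv=f_x(v)[y,x]=0$. The same holds with
$x$ and $y$ interchanged, so all four terms vanish at $f$.

Suppose that $[x,y]\neq0$. The Jacobi identity gives $yxxy=-xyyx$, that is,
$f_x(y)[y,x]=f_y(x)[y,x]$. So $f_x(y)=f_y(x)=:a$. With $\xi=\ad(x)$ and
$\eta=\ad(y)$, identity \eqref{eq:Operator} and its mirror image read
\[ \xi^2\eta-2\xi\eta\xi+\eta\xi^2=a\xi,\qquad
\eta^2\xi-2\eta\xi\eta+\xi\eta^2=a\eta. \]
Multiply the first by $\eta$ on the left and the second by $\xi$ on the
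right, and subtract. The result is $\eta\xi^2\eta=\xi\eta^2\xi$. Applied to
$v$, this says that $f_x(yv)[y,x]=f_y(xv)[x,y]$.
\end{proof}

\begin{prop} \label{prop:Generators}
The $K$-algebra $\mO$ is generated by the functions $a_{xy}:=\phi_x(y)$ for
$\{x,y\}\in\Sigma$, together with $c:=\phi_{x_0}(m)$.
\end{prop}

\begin{proof}
Let $R$ be the subalgebra that they generate. We show by induction on $d$
that $\phi_x(u)\in R$ for all $x\in\Pi$ and all $u$ of degree $d$. Lemma
\ref{lm:Exchange} covers $d=1$, so let $d\geq2$. By \eqref{eq:Product} and
the induction hypothesis, the claim holds for $u\in\mI(0)$. Hence $\phi_x$
induces a linear map $\psi_x$ from the degree $d$ part of $L$ to the vector
space $\mO/R$. We must show that $\psi_x$ kills each non-zero $L_\mu$ of
degree $d$.

Suppose first that $\la\alpha_x,\mu\ra\geq-1$, and consider an element
$yv\in L_\mu$ with $y\in\Pi$ and $v\in L_{\mu-\alpha_y}$. If $y\not\sim x$,
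then $\psi_x(yv)=0$ by Lemma \ref{lm:Exchange}. If $y\sim x$, then $xv=0$ by
Lemma \ref{lm:Key}(i), so $\psi_x(yv)=-\psi_y(xv)=0$.

Otherwise $\la\alpha_x,\mu\ra\leq-2$. Then $0<\mu<\delta$ and
$\la\mu+\alpha_x,\mu+\alpha_x\ra\leq0$ by Proposition \ref{prop:Sandwich},
so $\mu=\delta-\alpha_x$. For $y\sim x$ put $\nu=\mu-\alpha_y$. Lemma
\ref{lm:Key}(ii) gives $L_\mu=[y,L_\nu]$, and therefore
\[ \psi_x(L_{\delta-\alpha_x})=\psi_y([x,L_\nu])
\subseteq\psi_y(L_{\delta-\alpha_y}). \]
Following a path from $x$ to $x_0$, we find that the left-hand side lies in
$\psi_{x_0}(Km)$. This is zero because $c\in R$.
\end{proof}

\subsection{A generic point} \label{ssec:Generic}

Let $t$ be an indeterminate. Put $E'_{x_0}:=tE_{x_0}$ and
$F'_{x_0}:=t^{-1}F_{x_0}$, and let $E'_x:=E_x$ and $F'_x:=F_x$ for
$x\neq x_0$. We introduce $|\Sigma|$ further indeterminates $s=(s_x)$ and
define a tuple $G$ over $\Omega:=K(s,t)$ as follows.

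If $\Gamma$ is a tree, take an indeterminate $s_x$ for each $x\neq x_0$, put
$s_{x_0}:=1$, and set
\begin{equation} \label{eq:Tree}
G_x:=\exp(-s_x\ad F'_x)E'_x=E'_x+s_xH_x-s_x^2F'_x.
\end{equation}
If $\Gamma$ is a cycle, identify $\Pi$ with $\ZZ/|\Pi|\ZZ$ in cyclic order,
take an indeterminate $s_x$ for each $x$, and set
\begin{equation} \label{eq:Cycle}
G_x:=\exp(s_x\ad[F'_{x+1},F'_x])E'_x=E'_x+s_xF'_{x+1}.
\end{equation}

\begin{lm} \label{lm:Generic}
The tuple $G$ is admissible and generates $\fg\otimes\Omega$. Moreover, $t$
satisfies a quadratic equation over the field $\Omega_0$ generated over $K$
by the coordinates of $p(f^G)$, and $\Omega=\Omega_0(t)$.
\end{lm}

\begin{proof}
Let $x,y$ be distinct and non-adjacent. For a tree, $G_x$ and $G_y$ lie in
commuting copies of $\mathfrak{sl}_2$. For a cycle, the roots
$\alpha_x,-\alpha_{x+1}$ have non-negative inner products with
$\alpha_y,-\alpha_{y+1}$. So $G$ is admissible. Its edge coordinates are
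\[ \kappa(G_x,G_y)=2s_xs_y\ \text{ for a tree},\qquad
\kappa(G_x,G_{x+1})=-2s_x\ \text{ for a cycle}. \]
In both cases they generate $K(s)$; for a tree, work outwards from
$s_{x_0}=1$.

Now specialise the indeterminates $s_x$ to $0$. For a cycle, $G$ becomes
$E'$. For a tree, it becomes the image of $E'$ under $\exp(-\ad F'_{x_0})$,
because this automorphism fixes $E'_x$ for $x\neq x_0$. So the determinant
of $(b(G))_{b\in B}$ with respect to the Chevalley basis, an element of
$K[s,t^{\pm1}]$, has a non-zero specialisation. Hence $G$ generates.

The last coordinate $c(G):=\kappa(G_{x_0},m(G))$ has the form
\[ c(G)=\gamma_1t+\gamma_0+\gamma_{-1}t^{-1},\qquad\gamma_i\in K[s]. \]
Indeed, for a tree only $G_{x_0}$ involves $t$. For a cycle, $G_{x_0}$ is
affine-linear in $t$, and the only other generator involving $t$ is
$G_{x_0-1}$, which is affine-linear in $t^{-1}$ and occurs once in $m(G)$.
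Our specialisation sends $c(G)$ to $t\,\kappa(E_{x_0},m(E))$, a non-zero
multiple of $t$, so $\gamma_1\neq0$. Thus
$\gamma_1t^2+(\gamma_0-c(G))t+\gamma_{-1}=0$ is the required equation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
By Lemma \ref{lm:Generic} and \eqref{eq:Point}, we have $f^G\in X(\Omega)$.
The field $\Omega$ has transcendence degree $|\Sigma|+1$ over $K$ and is
algebraic over $\Omega_0$. So the $|\Sigma|+1$ generators of $\mO$ in
Proposition \ref{prop:Generators} take algebraically independent values at
$f^G$. Hence $\mO$ is the polynomial ring in these generators, which means
that $p$ is an isomorphism. For $u$ of weight $\mu$, the torus scales the
coordinate $f_x(u)$ by the character $-\alpha_x-\mu$. This proves (1).

Evaluation at $f^G$ now identifies $\mO$ with a subring of $\Omega$ whose
field of fractions is $\Omega_0$, and $\Omega=\Omega_0+\Omega_0t$. Let $M$
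be the invertible matrix that expresses the $b(G)$, $b\in B$, in the
Chevalley basis. This change of basis turns the structure constants of $\fg$
into the structure constants in $\mO$ described at the end of Section
\ref{sec:Variety}. Clearing denominators, choose a non-zero $r\in\mO$ such
that
\[ A:=\mO[r^{-1}]+\mO[r^{-1}]\,t \]
contains $t^2$ and the entries of $M$ and $M^{-1}$. Then $A$ is a ring,
integral over $\mO[r^{-1}]$. If $f\in X$ and $r(p(f))\neq0$, then by lying
over, evaluation at $f$ extends to a homomorphism from $A$ onto a field
$K'$. This field is spanned over $K$ by $1$ and the image of $t$, and the
image of $M$ is an isomorphism
$\mL(f)\otimes K'\rightarrow\fg\otimes K'$. This proves (2).
\end{proof}

\section{Notes} \label{sec:Notes}

\subsection{Diagrams that need no field extension}

The proof of Theorem \ref{thm:Main} is complete. As a complement, we show
that for some diagrams another tuple removes the quadratic extension and
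makes the open set explicit.

\begin{prop} \label{prop:Split}
Let $\Gamma$ be $D_n^{(1)}$ with $n$ even, $E_7^{(1)}$ or $E_8^{(1)}$. Then
$\mL(f)\cong\fg$ over $K$ for all $f\in X$ with $f_{x_0}(m)\neq0$.
\end{prop}

\begin{proof}
Colour the vertices black and white so that neighbours have different
colours and all branch vertices are black. Take an indeterminate $s_{xy}$
for each edge. Put $G_x:=E'_x$ for black $x$. For white $y$ with neighbours
$x$ and $z$ put
\begin{align*}
G_y&:=\exp(s_{zy}\ad[F'_z,F'_y])\exp(s_{xy}\ad[F'_x,F'_y])E'_y\\
&\phantom{:}=E'_y+s_{xy}F'_x+s_{zy}F'_z+s_{xy}s_{zy}[[F'_z,F'_y],F'_x],
\end{align*}
omitting everything that involves $z$ if $y$ is a leaf. The last term has
root $-\rho_y$, where $\rho_y:=\alpha_x+\alpha_y+\alpha_z$. For black $w$,
the number $\la\rho_y,\alpha_w\ra$ is $1$ if $w\sim y$ and $0$ otherwise.
For white $w\neq y$ we have $\la\rho_y,\alpha_w\ra\leq0$, and
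$\la\rho_y,\rho_w\ra=0$ if $w$ is not a leaf. So the roots occurring in the
generators of two distinct non-adjacent vertices have non-negative inner
products, and $G$ is admissible. Its edge coordinates are $-2s_{xy}$.

Give $t$ the weight $\delta$ and $s_{xy}$ the weight $\alpha_x+\alpha_y$,
and grade $\fg$ by identifying its root lattice with
$\ZZ^{\Pi\setminus\{x_0\}}$. Then $G_x$ is homogeneous of weight $\alpha_x$.
Hence $c(G)$ and the determinant of $(b(G))_{b\in B}$ are homogeneous
elements of $K[s,t^{\pm1}]$. The weights of the indeterminates are linearly
independent: $\Gamma$ is a tree, and the sum of the white coefficients minus
the sum of the black ones is $0$ for each $\alpha_x+\alpha_y$ but $2$ for
$\delta$. So both elements consist of a single term. Setting $s=0$ turns $G$
into $E'$, which shows that they are non-zero scalar multiples of $t$ and of
a power of $t$, respectively. Thus every point of $K^\Sigma\times K^*$
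arises from a specialisation of $G$ over $K$ that generates $\fg$. We
conclude by \eqref{eq:Point} and the injectivity of $p$.
\end{proof}

\subsection{Related work}

The plan of the proof and the coordinates $p$ are due to Draisma and in 't
panhuis. The two parts of Lemma \ref{lm:Key} are their Lemmas 7 and 8; what
is new is the joint induction, and its use with the Cartan form in
Proposition \ref{prop:Sandwich}. The first case in the proof of Proposition
\ref{prop:Generators} corresponds to their Lemma 18. We do not reprove
their results on diagrams of finite type or their description of $\mL(0)$ as
a semi-direct product, since neither is needed here.

The reduction to lower degree behind \eqref{eq:Bound} goes back to
\cite[Section 4]{CSUW}; see also \cite[Section 3]{PPR}. Multiplication
tables over the coordinate ring of $X$ are used in \cite{Roo}. The
identities in Lemma \ref{lm:Exchange} are special cases of the symmetry and
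invariance of the extremal form of \cite[Section 2]{CSUW}, and our proof of
the first identity is the one given there. The classification of
three-generator algebras in \cite[Section 5]{CSUW} already allows for a
field extension.

The tuples \eqref{eq:Tree} belong to the family used in \cite{DP}. They are
also the vertex model of electrical Lie algebras of Berenstein, Gainutdinov
and Gorbounov \cite{BGG}. Formula \eqref{eq:Cycle} is the edge model of
affine type $A$ in \cite{BGG}, where the algebra that it generates is
credited to Lam and Postnikov. The formula in Proposition \ref{prop:Split}
is the one given by Zhou \cite[Theorem 2.5]{Zhou} for diagrams of finite
type over the complex numbers. Our contribution to this step is to use the
loop variable $t$ to supply the last coordinate of $X$, which gives both the
algebraic independence and the bound on the field extension.

\end{document}
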